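# The branch GGS-groups on regular rooted trees of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Grigorchuk–Gupta–Sidki (GGS) groups on the $m$-adic tree are branch or weakly branch, for every $m$. Every level-transitive GGS-group with $m\ge 3$ is weakly regular branch over its second derived subgroup. A GGS-group is branch if and only if its defining vector is non-constant modulo every prime divisor of $m$. For $m=p^n$ this answers both questions left open by Di Domenico, Fernández-Alcober and Gavioli. In that case we also show that every branch GGS-group is regular branch over $\gamma_4(G)$ if $p$ is odd and over $\gamma_5(G)$ if $p=2$, and that both bounds are optimal.

## 1. Introduction

Let $m\ge2$ and $X=\mathbb Z/m\mathbb Z$. The vertices of the $m$-adic tree are the finite words over $X$. Given $\mathbf e=(e_1,\dots,e_{m-1})\in X^{m-1}$, the *GGS-group* with defining vector $\mathbf e$ is $G=\langle a,b\rangle$. Here $a$ adds $1$ to the first letter of a word, while $b$ fixes the first level and has section $b$ at the vertex $0$ and section $a^{e_y}$ at each vertex $y\ne0$. We call $\mathbf e$ *primitive* if $\gcd(m,e_1,\dots,e_{m-1})=1$.

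For a vertex $\omega$, let $\lambda_\omega(g)$ be the automorphism acting as $g$ on the subtree at $\omega$ and trivially elsewhere. The rigid stabiliser $\operatorname{rist}(\omega)$ consists of the elements of $G$ of this form, and $\operatorname{Rist}(n)$ is the product of the rigid stabilisers of the vertices of level $n$.

A level-transitive group $G$ is *weakly branch* if all $\operatorname{Rist}(n)$ are non-trivial, and *branch* if they all have finite index. It is *weakly regular branch over* a normal subgroup $K\neq1$ if $\lambda_x(K)\le K$ for all $x\in X$, and *regular branch over* $K$ if moreover $|G:K|<\infty$. (Weakly) regular branch groups are (weakly) branch.

### Previously known results

Vovkivsky [Vo] proved that a periodic GGS-group with $m=p^n$ and primitive $\mathbf e$ is regular branch over $G''$. For prime $m$, Fernández-Alcober and Zugadi-Reizabal [FZ] proved that $G$ is regular branch when $\mathbf e$ is non-constant. Fernández-Alcober, Garrido and Uria-Albizuri [FGU] proved that it is then just infinite, and that it is not branch when $\mathbf e$ is constant.

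The strongest results known to me are those of Di Domenico, Fernández-Alcober and Gavioli. For $m=p^n$, let $\mathcal E(p^n)$ be the set of vectors for which there is a subgroup $0\ne U\le X$ such that, modulo $p$, the vector is a non-zero constant on $U\setminus\{0\}$ and is zero outside $U$. Let $\mathcal E'(2^n)$ be the subset where $|U|=2$.

**Theorem** ([DFG, Theorems 1 and 2]). *Let $m=p^n$ and let $\mathbf e$ be primitive.*

1. *If $\mathbf e\notin\mathcal E'(2^n)$, then $G$ is weakly regular branch over $G''$.*
2. *If $\mathbf e\notin\mathcal E(p^n)$, then $G$ is regular branch over $\gamma_3(G)$.*
3. *If $\mathbf e$ is constant, then $G$ is not branch.*

They also obtain the conclusion of part 2 for non-constant vectors that are exactly constant on $U\setminus\{0\}$ and exactly zero outside $U$. They leave open which groups with $\mathbf e\in\mathcal E'(2^n)$ are weakly branch, and which groups with $\mathbf e\in\mathcal E(p^n)$ are branch. When $m$ is not a prime power, I know only of results for special vectors, such as the generalised Fabrykowski–Gupta groups [Gr], [BGS, §1.6].

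### New results

We remove both the exceptional vectors and the restriction on $m$. If $\mathbf e$ is not primitive, then $G$ is not level-transitive (Lemma 1). If $m=2$ and $\mathbf e=(1)$, then $G$ is infinite dihedral and is not weakly branch. The next two theorems cover all other cases.

**Theorem A.** *Let $m\ge3$ be any integer and let $\mathbf e$ be primitive. Then $G$ is weakly regular branch over $G''$.*

**Theorem B.** *Let $m\geq 3$ and let $\mathbf e$ be primitive. The following are equivalent:*

* (a) *$G$ is branch;*
* (b) *$G$ is regular branch over $G''$;*
* (c) *$G$ is just infinite;*
* (d) *$\mathbf e$ is non-constant modulo every prime divisor of $m$.*

Thus an arbitrary GGS-group is branch if and only if
$$\gcd(m,\;e_2-e_1,\;\dots,\;e_{m-1}-e_1)=1 .$$

Part 2 of the theorem of [DFG] does not extend verbatim to all the branch groups. Its optimal extension is as follows.

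**Theorem C.** *Let $m=p^n$ and let $\mathbf e$ be non-constant modulo $p$. Then $G$ is regular branch over $\gamma_4(G)$ if $p$ is odd, and over $\gamma_5(G)$ if $p=2$.*

*For every odd $p$ and every $n\ge2$, some such $G$ is not regular branch over $\gamma_3(G)$. For $p=2$ and every $n\ge5$, some such $G$ is not regular branch over $\gamma_4(G)$.*

The main new tool for Theorem A is Lemma 4, which allows the roles of the rooted and the directed generator to be exchanged in certain relations. The theorem of [DFG] is used only in the proof of Theorem C.

## 2. Preliminaries

We use right actions, $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$, and left-normed commutators. Multiplying $\mathbf e$ by a unit of $X$ replaces $b$ by another generator of $\langle b\rangle$ and does not change $G$. We call this *rescaling*.

Put $b_i=b^{a^i}$ and $H=\langle b_i: i\in X\rangle=\langle b\rangle G'$. Then $H$ is the stabiliser of each first-level vertex. The section homomorphisms $\pi_x\colon H\to G$ are given by
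$$\pi_i(b_i)=b,\qquad \pi_x(b_i)=a^{e_{x-i}}\quad(x\ne i).\tag{1}$$

The *support* of $h\in H$ is $\{x\in X:\pi_x(h)\ne1\}$. Conjugation in $H$ preserves supports, and the support of $[g,h]$ lies in the intersection of the supports of $g$ and $h$. For $i\ne j$, the element $[b_i^r,b_j^s]$ is supported in $\{i,j\}$, and
$$\pi_i([b_i^r,b_j^s])=[b^r,a^{se_{i-j}}],\qquad \pi_j([b_i^r,b_j^s])=[a^{re_{j-i}},b^s].\tag{2}$$
Since $\lambda_x(g)=\lambda_0(g)^{a^x}$, whether $\lambda_x(g)$ lies in a given normal subgroup of $G$ does not depend on $x$.

**Lemma 1.** *The group $G$ is level-transitive if and only if $\mathbf e$ is primitive. In that case $b$ has order $m$ and $\pi_x(H)=G$ for all $x$. If also $m\ge3$, then $G''\ne1$.*

*Proof.* Let $d=\gcd(m,e_1,\dots,e_{m-1})$. Then $b$ has order $m/d$ and $\pi_x(H)=\langle b,a^d\rangle$. If $d>1$, then $G$ is intransitive on the second level. If $d=1$, transitivity on each level follows by induction.

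Suppose that $d=1$, $m\ge3$ and $G''=1$. The abelian group $N=\pi_0(G')$ contains $\pi_0(H')=G'$. It also contains every $\pi_0(b_0^{-1}b_{-y})=b^{-1}a^{e_y}$, so it is transitive on $X$. The support of $[b_i,b_j]$ is $N$-invariant and has at most two points, so it is empty. Hence $H$ is abelian, and so is $G=\pi_0(H)$. Then $b=\pi_0(b)=\pi_0(b^a)\in\langle a\rangle\cap H=1$, a contradiction. ∎

From now on $m\ge3$ and $\mathbf e$ is primitive.

Write $M=G'/G''$ additively. Let $\alpha,\beta$ be the commuting automorphisms of $M$ induced by $a,b$, and let $c$ be the image of $[b,a]$. Then $M=c\,\mathbb Z[\alpha,\beta]$. The identities $[b,a^m]=[b^m,a]=1$ show that $\sum_{k=0}^{m-1}\alpha^k$ and $\sum_{k=0}^{m-1}\beta^k$ annihilate $M$. Since $[b_0,b_r]=[b,[b,a^r]]$, the images in $M$ are
$$[b,a^r]\mapsto c(1+\dots+\alpha^{r-1}),\qquad [b_0,b_r]\mapsto c(1+\dots+\alpha^{r-1})(1-\beta).\tag{3}$$
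Since $H=\langle b\rangle G'$, the image of $\gamma_k(H)$ is $M(\beta-1)^{k-1}$ for $k\ge2$.

**Lemma 2.**

(i) *Suppose that $\mathbf e$ is non-constant modulo every prime divisor of $m$. Then some $h\in bG'$ satisfies $\pi_0(h)=1$. Moreover $\pi_x(G')=G$ for all $x$, $M(\beta-1)^3=0$, $\gamma_4(H)\le G''$, and $G/G''$ is finite.*

(ii) *If $[b_0,b_1]$ commutes with an element of $b^kG'$ for some $k$ coprime to $m$, then $M(\beta-1)^2=0$ and $\gamma_3(H)\le G''$.*

*Proof.* (i) The differences $e_y-e_1$ generate $X$. So there are integers $k_y$ $(y\ne0)$ with $\sum k_y=1$ and $\sum k_ye_y=0$ in $X$. Take $h=\prod_y b_{-y}^{k_y}$. Since $H=\langle h\rangle G'$, we get $\pi_0(G')=G$, and conjugation by powers of $a$ gives the same for each $\pi_x$.

Comparing supports gives $[b_0,b_1,h,h^a]=1$, and hence $M(\beta-1)^3=0$. As $\sum_{k=0}^{m-1}\beta^k$ annihilates $M$, we have $mM\subseteq M(\beta-1)$. So $m^3M=0$, and the finitely generated abelian group $M$ is finite. The group $G/G'$ is finite too.

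(ii) Taking a power of the given element, we may assume $k=1$. The claim then follows from (3). ∎

## 3. Proof of Theorem A

Define
$$S=\{g\in G:\lambda_0(g)\in G''\},\qquad W=\{g\in G':[g,G']\subseteq S\}.$$
These are normal subgroups of $G$, since $\pi_0(H)=G$. By Lemma 1, Theorem A amounts to the inclusion $G''\le S$.

### 3.1. Reduction to certain two-generator subgroups

For $j\ne0$, let $C_j$ be the image under $\pi_0$ of the group of elements of $H'$ supported in $\{0,-j\}$. It is a normal subgroup of $G$ contained in $G'$. By (2) it contains $[b^r,a^{se_j}]$ for all $r,s$. As $\mathbf e$ is primitive, $G'=\prod_jC_j$.

If $j\ne k$, comparing supports gives $[C_j,C_k]\le S$. (This is the argument used in [DFG, Theorem 1(i)].) An element of $C_j\cap C_k$ therefore commutes modulo $S$ with every $C_l$. Thus
$$[C_j,C_k]\le S\quad\text{and}\quad C_j\cap C_k\le W\qquad(j\ne k).\tag{4}$$

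For a prime $p\mid m$, let $\varepsilon_p\in X$ be the idempotent generating the Sylow $p$-subgroup of $X$. Let
$$Y_p=\{y\ne0:\ p\nmid e_y\},$$
which is non-empty. If $x\in Y_p$, then $\varepsilon_p$ is a multiple of $e_x$.

**Lemma 3.** *Let $p,q$ be prime divisors of $m$, possibly equal, and let $x\in Y_p$.*

(i) *If $y\notin\{0,x\}$, then $[b,a^{\varepsilon_pe_y}]\in W$.*

(ii) *If $Y_q$ contains some $y\ne-x$, then $[b^{\varepsilon_q},a^{\varepsilon_p}]\in W$.*

*Proof.* (i) The exponent $\varepsilon_pe_y$ is a multiple of both $e_x$ and $e_y$. So the commutator lies in $C_x\cap C_y$.

(ii) We use one step of the telescoping argument in [DFG, §2]. Choose $s,t$ with $se_x=\varepsilon_p$ and $te_y=\varepsilon_qe_{-x}$. The vertices $0,-x,-x-y$ are distinct. By (2), the product
$$[b_0^{\varepsilon_q},b_{-x}^s]\,[b_{-x}^s,b_{-x-y}^t]$$
has trivial section at $-x$, so it is supported in $\{0,-x-y\}$. Its section at $0$ is $[b^{\varepsilon_q},a^{\varepsilon_p}]$. This element therefore lies in $C_x\cap C_{x+y}$. ∎

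For $x\ne0$, put
$$P_x=\{p:Y_p=\{x\}\},\qquad \eta_x=\sum_{p\in P_x}\varepsilon_p .$$
Let $m_x$ be the additive order of $\eta_x$, that is, the $P_x$-part of $m$. The $m_x$ are pairwise coprime. After rescaling we may assume that $e_x\equiv1\pmod{m_x}$, equivalently $\eta_xe_x=\eta_x$, for every $x\neq0$. Set
$$u_x=a^{\eta_x},\qquad v_x=b^{\eta_x},\qquad L_x=\langle u_x,v_{-x}\rangle .$$

By Lemma 3(ii), $a^{\varepsilon_p}$ and $b^{\varepsilon_q}$ commute modulo $W$ unless $p\in P_x$ and $q\in P_{-x}$ for some $x$. So $G/W$ is generated by central elements together with the pairwise commuting images of the $L_x$. Hence $G'$ is generated by $W$ and the subgroups $L_x'$. Also $L_x'\le C_x$. By (4), it now suffices to prove
$$L_x''\le S\quad\text{for every }x\ne0.\tag{5}$$

### 3.2. Exchanging the generators

Let $F$ be the free group of rank two.

**Lemma 4 (exchange).** *Suppose that $w\in F''$, or that $w\in\gamma_k(F)$ for some $k\geq2$ with $\gamma_k(H)\le G''$. Then*
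$$w(u_x,v_{-x})\in S\iff w(v_x,u_{-x})\in S .$$
*In particular, $L_x''\le S$ if and only if $L_{-x}''\le S$.*

*Proof.* The element $g=w(b_{-x}^{\eta_x},b_0^{\eta_{-x}})$ lies in $G''$. Its sections outside $\{0,-x\}$ are values of $w$ on powers of $a$, so they are trivial. By (1),
$$g=\lambda_0\bigl(w(u_x,v_{-x})\bigr)\,\lambda_{-x}\bigl(w(v_x,u_{-x})\bigr).$$
One factor lies in $G''$ if and only if the other does. ∎

Let $W_x=\{g\in L_x':[g,L_x']\subseteq S\}$, a normal subgroup of $L_x$. If $L_x'/W_x$ is cyclic, then $L_x''\le S$. Writing $u=u_x$ and $v=v_{-x}$, we call $x$ *good* if $[v,v^u]\in W_x$.

**Lemma 5.** *Suppose that $x$ is good. If $-x$ is also good, or if $m_x=2$, then $L_x''\le S$.*

*Proof.* Suppose that $-x$ is good. Apply Lemma 4 to the words $w(\xi,\tau)=[[\xi,\xi^\tau],w'(\xi,\tau)]$ with $w'\in F'$. This gives $[u,u^v]\in W_x$. Since $[v,v^u]=[v,[v,u]]$ and $[u,u^v]=[u,[u,v]]$, the element $[v,u]$ is central in $L_x/W_x$.

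If instead $m_x=2$, then $u^2=1$. So modulo $W_x$ the element $[v,u]$ is centralised by $v$ and inverted by $u$. In both cases $L_x'/W_x$ is cyclic. ∎

Let $Q_x\le X$ be the subgroup generated by the entries $e_y$ with $y\ne x$.

**Lemma 6.** *If $|Q_x|\ge3$, then $x$ is good.*

*Proof.* Put $Q=Q_x$, $t_i=b_i^{\eta_{-x}}$ and $V=\langle t_i:i\in X\rangle$. Then $[v,v^u]\in V'$ and $L_x'\le V\cap G'$. So it suffices to prove $[V',V\cap G']\le S$.

Let $\Delta_{ij}$ be the normal closure of $[t_i,t_j]$ in $V$. Its elements are supported in $\{i,j\}$, and $V'=\prod\Delta_{ij}$.

For $y\ne x$, the element $a^{\varepsilon_pe_y}$ commutes with $v=t_0$ modulo $W$. This follows from Lemma 3(i) if $p\in P_x$, and from Lemma 3(ii) otherwise. Therefore
$$t_{k+z}\equiv t_k\pmod W\qquad(k\in X,\ z\in Q).\tag{6}$$
So $\Delta_{ij}W$ depends only on the cosets $i+Q$ and $j+Q$, and it equals $W$ when they coincide.

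Since $W$ centralises $G'$ modulo $S$ and $|Q|\ge3$, we need only consider pairs with $j-i\notin Q\cup\{x,-x\}$. Fix such a pair. We show that
$$D=\{h\in V:[\Delta_{ij},h]\subseteq S\}$$
equals $V$. Note that $D\ge V\cap W$.

The set $T=\{i,j,i+x,j+x\}$ has four elements and meets each coset of $Q$ in at most two of them. Thus every coset of $Q$ has an element outside $T$. It follows that every $\Delta_{kl}$ lies in some $\Delta_{k'l'}W$ with $k',l'\notin T$. Comparing supports, we obtain $V'\le D$.

Suppose that $D\ne V$. Then there are a prime $q\in P_{-x}$ and a non-zero homomorphism $\theta\colon V\to\mathbb Z/q\mathbb Z$ vanishing on $D$. For $k\notin T$, the element $h=t_kt_{i+x}^rt_{j+x}^s$ has trivial sections at $i$ and $j$ provided that
$$e_{i-k}+r+s\,e_{i-j-x}\equiv0,\qquad e_{j-k}+r\,e_{j-i-x}+s\equiv0\pmod{m_{-x}}.$$
The four entries of $\mathbf e$ appearing here have indices different from $-x$. So they are divisible by every prime in $P_{-x}$. The system therefore has a solution, and this solution satisfies $r\equiv s\equiv0\pmod q$.

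For this solution $h\in D$, and so $\theta(t_k)=\theta(h)=0$. By (6), $\theta$ vanishes on every $t_k$ with $k\in X$, a contradiction. ∎

### 3.3. An exceptional family

One family of vectors needs a separate argument.

**Lemma 7.** *Suppose that $4\mid m$ and $x=m/2$. Suppose that $e_x=1$, that $e_y\in\{0,x\}$ for all $y\ne x$, and that $e_y=x$ for some $y\ne x$. Then $G''\le S$.*

*Proof.* Every prime divisor of $m$ divides $x$, so $\eta_x=1$. Thus Lemma 4 exchanges $w(a,b)$ and $w(b,a)$.

Let $m=4$. Lemma 3(i) gives $[b,a^2]\in W$. Exchanging the relations $[[b,a^2],w'(a,b)]\in S$ for $w'\in F'$ gives $[a,b^2]\in W$. So both $a$ and $b$ invert $[b,a]$ modulo $W$. Hence $G'/W$ is cyclic, and $G''\le S$.

Now let $m\ge8$, so that $x\ge4$. Write $i\sim j$ if $i-j\in\{0,x\}$. For $k\not\sim i$, put
$$z_{i,k}=b_{i+x}^{-e_{i-k}}\in\langle b_{i+x}^x\rangle .$$
Then $b_kz_{i,k}$ has trivial section at $i$. Since $x^2=0$ in $X$, the element $z_{i,k}$ has trivial section at every $j\not\sim i$. So, for pairwise inequivalent $i,j,k$, the element
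$$h_{ijk}=b_kz_{i,k}z_{j,k}$$
has trivial sections at $i$ and $j$. It lies in $bG'$ or $b^{1+x}G'$, and $1+x$ is a unit. Lemma 2(ii), applied to $h_{012}$, gives $\gamma_3(H)\le G''$. Hence Lemma 4 applies to all $w\in\gamma_3(F)$.

We work in $\bar G=G/S$ and keep the same names for the images of elements.

*Step 1: $a^x$ and $b^x$ lie in the second centre of $\bar G$.* Choose $j\not\sim0$ with $e_{-j}=x$. The elements $b_0z_{j,0}$ and $b_xz_{j,x}$ of $G$ have trivial section at $j$, and their sections at $0$ are $b$ and $a$ respectively. Multiplying them by powers of some $h_{0jk}$, we obtain elements of $G'$ with the same properties.

Taking commutators with $[b_0,b_j]$ shows that $[b,a^x,b]$ and $[b,a^x,a]$ lie in $S$. By exchange, so do $[a,b^x,a]$ and $[a,b^x,b]$. This proves the claim.

Consequently every $z_{i,k}$ centralises $\bar G'$, and $b_{k+x}\equiv b_k$ modulo the centre of $\bar G$.

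*Step 2: relations in $\bar H$.* Let $\Delta_{ij}$ now denote the normal closure of $[b_i,b_j]$ in $\bar H$. By Step 1, it depends only on the $\sim$-classes of $i$ and $j$, and it is trivial if $i\sim j$. Any two non-trivial such subgroups can be represented by disjoint pairs of indices. Hence $\bar H'$ is abelian, and $\bar H$ acts on it by commuting operators.

Let $i\not\sim j$. Using $h_{ijk}$ we see that
$$[\Delta_{ij},b_k]=1\qquad(k\not\sim i,\ k\not\sim j).\tag{7}$$
For $g\in\Delta_{ij}$, comparing supports also gives $[g,b_i,b_j]=[g,b_iz_{j,i},b_jz_{i,j}]=1$. Together these imply
$$[g,b_k,b_l]=1\qquad(g\in\bar H',\ k\not\sim l).\tag{8}$$

*Step 3: $\bar G$ is nilpotent.* By (8), $[g,b,b,b^a]=1$ for all $g\in\bar G'$. By exchange, $[g,a,a,a^b]=1$ for all $g\in\bar G'$.

Put $E_k=[\bar H',b_k]$. This subgroup is normal in $\bar H$, and both $a$ and $a^b$ conjugate it to $E_{k+1}$. For $g\in E_0$, the last identity reads, in additive notation,
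$$g(a-1)^2(a^b-1)=0 .$$
Expanding shows that $g\in E_1E_2E_3$. As $x\ge4$, (8) shows that $b_0$ centralises $g$. Again by (8), so does every $b_l$ with $l\not\sim0$. Thus $E_0$, and hence every $E_k$, is central in $\bar H$.

Since $\gamma_3(\bar H)=\prod E_k$, we get $\gamma_4(\bar H)=1$. By exchange, the normal closure of $a$ in $\bar G$ is nilpotent as well. By Fitting's theorem, $\bar G$ is nilpotent.

*Step 4: $\gamma_5(\bar G)=1$.* In the Lie ring $\bigoplus_k\gamma_k(\bar G)/\gamma_{k+1}(\bar G)$, let $\mathsf a,\mathsf b$ be the images of $a,b$, and put $\mathsf c=[\mathsf b,\mathsf a]$. By (7), the element $[b_0,b_1]=[b,[b,a]]$ commutes with $b_2$ and with $b_2^{-1}b_3=[b,a]^{a^2}$. These two relations and their exchanges give
$$[\mathsf c,\mathsf b,\mathsf b]=[\mathsf c,\mathsf a,\mathsf a]=0,\qquad [\mathsf c,\mathsf b,\mathsf c]=[\mathsf c,\mathsf a,\mathsf c]=0 .$$

So the component of degree four is spanned by $\mathsf d=[\mathsf c,\mathsf a,\mathsf b]=[\mathsf c,\mathsf b,\mathsf a]$. By the Jacobi identity,
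$$[\mathsf d,\mathsf a]=[\mathsf c,\mathsf a,\mathsf a,\mathsf b]+[\mathsf c,\mathsf a,\mathsf c]=0,\qquad [\mathsf d,\mathsf b]=[\mathsf c,\mathsf b,\mathsf b,\mathsf a]-[\mathsf c,\mathsf b,\mathsf c]=0 .$$
Thus $\gamma_5(\bar G)=\gamma_6(\bar G)$, and this subgroup is trivial by Step 3.

Finally, $G'/\gamma_3(G)$ is cyclic, so $G''=[G',\gamma_3(G)]\le\gamma_5(G)\le S$. ∎

### 3.4. Proof of (5)

*Case $2x\ne0$.* The integers $m_x$ and $m_{-x}$ are coprime. If one of them is $1$, then $L_x$ is cyclic.

Otherwise, by Lemma 4 we may assume that $2\le m_x<m_{-x}$. We have $\eta_{-x}=\eta_{-x}e_{-x}\in Q_x$, and likewise $\eta_x\in Q_{-x}$. Hence $|Q_x|\ge m_{-x}\ge3$ and $|Q_{-x}|\ge m_x$. By Lemma 6, $x$ is good, and either $-x$ is good or $m_x=2$. So Lemma 5 applies.

*Case $2x=0$.* Here $x=m/2$. If $m_x\le2$, then $L_x$ is a quotient of the infinite dihedral group, so $L_x''=1$. If $|Q_x|\ge3$, then Lemmas 6 and 5 apply. So we may assume that $m_x\ge3$ and that $e_y\in\{0,x\}$ for all $y\ne x$. Write $\eta=\eta_x$.

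Suppose that $\eta e_y=0$ for all $y\ne x$. Since $\pm\eta\notin\{0,x\}$, formula (2) gives $[v,v^u]=[b_0^\eta,b_\eta^\eta]=1$. So $x$ is good, and Lemma 5 applies.

In the remaining case, $e_y=x$ for some $y\neq x$, and $\eta x\ne0$. Then $\eta$ is odd, so $2\in P_x$. Hence $e_y=m/2$ is even, that is, $4\mid m$. Every prime divisor of $m$ now divides $x$, and so it lies in $P_x$. Thus $\eta=1$ and $e_x=1$, and Lemma 7 applies.

This proves (5), and with it Theorem A. ∎

## 4. An obstruction, and the proof of Theorem B

Let $\Gamma=\langle a,b\mid a^m,b^m\rangle$, and let $\mathcal K$ be the kernel of the natural map $\Gamma\to G$. The normal closure $\Gamma_1$ of $b$ in $\Gamma$ is the free product of the groups $\langle b_i\rangle$. So (1) defines homomorphisms $\pi_x\colon\Gamma_1\to\Gamma$ lifting the section maps. We have $\mathcal K\le\Gamma_1$ and $\pi_x(\mathcal K)\le\mathcal K$.

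The next lemma is the standard contraction argument; compare [Ro].

**Lemma 8.** *Let $N\le\Gamma$. Suppose that $N$ contains every $w\in\mathcal K$ such that $\pi_x(w)\in N$ for all $x$. Then $\mathcal K\le N$.*

*Proof.* Use induction on the syllable length $\ell$ of $w\in\mathcal K$ in the free product $\Gamma_1$. The case $\ell=0$ is trivial, and $\ell=1$ is impossible because $b$ has order $m$ in $G$. If $\ell\ge2$, each $\pi_x(w)\in\mathcal K$ has length at most $\lceil \ell/2\rceil<\ell$. ∎

Modulo $m$, the exponent sum of $b_x$ in $w\in\Gamma_1$ equals that of $b$ in $\pi_x(w)$. Hence
$$\pi_x(w)\in\Gamma'\text{ for all }x\quad\Longrightarrow\quad w\in\Gamma_1'.\tag{9}$$
Lemma 8 now gives $\mathcal K\le\Gamma_1'$.

The group $\Gamma'$ is free of rank $(m-1)^2$ [Se, I.1.3]. As in Section 2, $\Gamma'/\Gamma''$ is a module generated by $c$ over the ring
$$\mathbb Z[\alpha,\beta]\big/(1+\dots+\alpha^{m-1},\ 1+\dots+\beta^{m-1}).$$
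This ring is also free abelian of rank $(m-1)^2$, so the module is free on $c$.

Consequently, every function $f$ from $X$ to an abelian group with $\sum_{k\in X}f(k)=0$ defines a homomorphism $\hat f$ on $\Gamma'$ by
$$\hat f(c\alpha^i\beta^j)=f(i+j).$$
We say that $f$ *descends* if $\hat f(\mathcal K)=0$. In that case $\hat f$ is defined on $G'$. For a family $\mu=(\mu_x)_{x\in X}$ of zero-sum functions with a common target, define a homomorphism on $\Gamma_1'$ by
$$\Phi_\mu=\sum_x\hat\mu_x\circ\pi_x .$$

Let $\deg\colon\Gamma\to X$ be the homomorphism sending $a$ and $b$ to $1$. The group $\Gamma_1'$ is generated by the elements $[b_i,b_j]^h$ with $i\ne j$ and $h\in\Gamma_1$. Put $d=\deg h$ and $d_x=\deg\pi_x(h)$, and represent the entries of $\mathbf e$ by non-negative integers. Then (2) and (3) give
$$\hat f([b_i,b_j]^h)=f(i+d)-f(j+d),\tag{10}$$
$$\Phi_\mu([b_i,b_j]^h)=\sum_{k=0}^{e_{i-j}-1}\mu_i(d_i+k)-\sum_{k=0}^{e_{j-i}-1}\mu_j(d_j+k).\tag{11}$$

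**Lemma 9.** *Let $p\mid m$ be a prime and let $U\le X$ be a subgroup. Suppose that, modulo $p$, we have $e_y\equiv1$ for $y\in U\setminus\{0\}$ and $e_y\equiv0$ for $y\notin U$. Suppose that $f$ has period $p$, has sum zero over a period, and descends. Then $\hat f(g)=0$ for every $g\in G'$ with $\lambda_0(g)\in G$.*

*Proof.* Take $\mu_x=f$ for $x\in U$ and $\mu_x=0$ otherwise. Checking on the generators $b_k$, we see that $d_i\equiv d_j\pmod p$ for $i,j\in U$. So if $i,j\in U$, both sums in (11) equal $f(d_i)$. If exactly one of $i,j$ lies in $U$, its sum runs over complete periods and vanishes. Hence $\Phi_\mu=0$.

Lift $\lambda_0(g)$ to $w\in\Gamma_1$. Then $\pi_x(w)\in\mathcal K$ for $x\ne0$, and $\pi_0(w)\in\Gamma'$ is a lift of $g$. By (9), $w\in\Gamma_1'$. Therefore $0=\Phi_\mu(w)=\hat f(g)$. ∎

The next proposition extends the cyclotomic obstruction found for exactly constant vectors in [FGU] and [DFG].

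**Proposition 10.** *If $\mathbf e$ is constant modulo some prime $p\mid m$, then $G$ is not branch.*

*Proof.* After rescaling, all $e_y\equiv1\pmod p$. Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity, and put $f(k)=\zeta^k$ and $\mu_x=\zeta^xf$. We have $d_x\equiv d\pmod p$ for all $x$, so (10) and (11) both equal $\zeta^{i+d}-\zeta^{j+d}$. Thus
$$\hat f(w)=\sum_x\zeta^x\hat f(\pi_x(w))\qquad(w\in\Gamma_1').$$
By Lemma 8 with $N=\ker\hat f$, the function $f$ descends.

Let $R=\{g\in G:\lambda_0(g)\in G\}=\pi_0(\operatorname{Rist}(1))$. Since $\hat f([b,a]^k)=k$, Lemma 9 with $U=X$ shows that no positive power of $[b,a]$ lies in $R$. So $R$ has infinite index in $G=\pi_0(H)$. Hence $\operatorname{Rist}(1)$ has infinite index in $H$. ∎

**Proof of Theorem B.** Theorem A and Lemma 2(i) give (d)⇒(b). The implication (b)⇒(a) holds in general, and (a)⇒(d) is Proposition 10. Since $G''\ne1$, Theorem A also gives (c)⇒(b).

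It remains to prove (d)⇒(c). Put $J=[G'',G]$. The centre of $G/J$ has finite index, so $G'/J$ is finite by Schur's theorem. Thus $J$ has finite index in $G$.

By Lemma 2(i), $\pi_x(G')=G$, and hence $\pi_x(G'')=G'$. Theorem A now gives, for every $x\in X$,
$$G'''\ge[\lambda_x(G''),G'']=\lambda_x([G'',G']),\qquad [G'',G']\ge[\lambda_x(G''),G']=\lambda_x(J).$$

Let $1\ne N\trianglelefteq G$. A non-trivial normal subgroup of a level-transitive group contains $\operatorname{rist}(\omega)'$ for all vertices $\omega$ of some level $n$ [Gr, proof of Theorem 4]. Since $\operatorname{rist}(\omega)'\ge\lambda_\omega(G''')$, it follows that
$$N\ge\prod_{|\omega|=n+2}\lambda_\omega(J).$$
This product has finite index in $G$, because taking sections embeds the stabiliser of level $n+2$ in a direct product of $m^{n+2}$ copies of $G$. As $G$ is infinite, it is just infinite. ∎

## 5. Proof of Theorem C

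Let $m=p^n$ and let $\mathbf e$ be non-constant modulo $p$. Every $\gamma_k(G)$ has finite index, since $G$ is generated by two elements of finite order.

### 5.1. The upper bounds

If $\mathbf e\notin\mathcal E(p^n)$, then $G$ is regular branch over $\gamma_3(G)$ by [DFG, Theorem 1(ii)]. Since $\lambda_0(\gamma_{k+1}(G))=[\lambda_0(\gamma_k(G)),H]$, it is regular branch over $\gamma_k(G)$ for all $k\ge3$.

So, after rescaling, we may assume that modulo $p$ we have $e_y\equiv1$ on $U\setminus\{0\}$ and $e_y\equiv0$ outside $U$, where $0\ne U<X$. In particular $1\notin U$. Since $G''\le\gamma_5(G)\le\gamma_4(G)$, it suffices to prove that $\gamma_5(G)\le S$, and that $\gamma_4(G)\le S$ when $p$ is odd.

By Theorem A, $\bar M=G'S/S$ is a quotient of $M$. By Lemma 2(i), $M(\beta-1)^3=0$. We first show that
$$|X:U|\ge3\quad\Longrightarrow\quad M(\beta-1)^2=0.\tag{12}$$
Choose $y\in U\setminus\{0\}$. The element $b_2b_y^rb_{1+y}^s$ has trivial sections at $0$ and $1$ if
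$$e_{-2}+re_{-y}+se_{-1-y}=0,\qquad e_{-1}+re_{1-y}+se_{-y}=0 .$$
Since $1,2\notin U$, modulo $p$ these equations read $r\equiv s\equiv0$. So they have a solution in $X$ with $1+r+s$ a unit, and Lemma 2(ii) gives (12).

*Case $|U|\ge3$.* Choose distinct $j,k\in U\setminus\{0\}$, and put $h=b_0b_k^rb_1^{-1-r}\in G'$. Then $\pi_j(h)=1$ if
$$e_j+re_{j-k}-(1+r)e_{j-1}=0 .$$
This equation has a solution with $r\equiv-1\pmod p$. For this solution $\pi_0(h)=ba^s$, where $s=re_{-k}-(1+r)e_{-1}\equiv-1\pmod p$.

Since $e_{-j}$ is a unit, $C_{-j}=G'$. Taking commutators of $h$ with the elements of $H'$ supported in $\{0,j\}$ gives $[G',ba^s]\le S$. So $a$ acts on $\bar M$ as a power of $b$, and therefore
$$\gamma_l(G)S/S=\bar M(\beta-1)^{l-2}\qquad(l\ge2).$$
Hence $\gamma_5(G)\le S$. If $|X:U|\ge3$, then (12) gives $\gamma_4(G)\le S$. This covers all odd $p$.

*Case $|U|=2$.* Here $p=2$. Rescale so that $e_{m/2}=1$; then Lemma 4 exchanges $a$ and $b$.

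Suppose first that $M(\beta-1)^2=0$. Then $\gamma_3(H)\le G''$ and $[b,a,b,b]\in S$. By exchange, $[a,b,a,a]\in S$. So every monomial of degree three in $\alpha-1$ and $\beta-1$ annihilates $\bar M$, which means that $\gamma_5(G)\le S$.

By (12), this applies whenever $m\ge8$. It also applies if $m=4$ and $e_1=0$ or $e_3=0$. Indeed, $[b_0,b_1]$ is then supported at a single vertex or is trivial. So it commutes with $h$ or $h^a$, where $h$ is as in Lemma 2(i), and Lemma 2(ii) applies.

There remains $m=4$ with $\mathbf e=(2,1,2)$. The elements $b_0b_3^2$ and $b_2b_3^2$ have trivial section at $1$, and their sections at $0$ are $b$ and $a$. Also $\pi_0([b_0,b_1])=[b,a^2]$ and $\gamma_4(H)\le G''$. Hence $[b,a^2,a,a]$ and $[b,a^2,b,b]$ lie in $S$. So $\bar M$ is annihilated by
$$(\alpha+1)(\alpha-1)^2,\qquad(\alpha+1)(\beta-1)^2,\qquad(\beta-1)^3 .$$
By Lemma 4 with $k=4$, it is also annihilated by these polynomials with $\alpha$ and $\beta$ interchanged. Now
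$$(\alpha-1)(\beta-1)^2=(\beta-1)^3+(\alpha+1)(\beta-1)^2-(\beta+1)(\beta-1)^2 ,$$
and symmetrically for $(\beta-1)(\alpha-1)^2$. So all monomials of degree three in $\alpha-1$ and $\beta-1$ annihilate $\bar M$, and again $\gamma_5(G)\le S$.

### 5.2. Sharpness

We use functions with values in $\mathbb Q/\mathbb Z$. Since $\mathcal K\le\Gamma_1'$ and $\pi_x(\mathcal K)\le\mathcal K$, we have two rules.

* By (10), every constant function whose value is annihilated by $m$ descends.
* If every $\mu_x$ descends and the right-hand sides of (10) and (11) always agree, then $f$ descends.

*Odd $p$ and $n\ge2$.* Let $e_y=1$ if $p\mid y$, and $e_y=p$ otherwise. Put $f(k)=k/p$. Let $\mu_x$ be the constant $\bar x/p^2$, where $\bar x\in\{0,\dots,p-1\}$ is the residue of $x$ modulo $p$. Then (10) and (11) both equal $(i-j)/p$, so $f$ descends.

As $p$ is odd, $f$ has sum zero over a period. Moreover
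$$\hat f([b,a,a])=f(1)-f(0)=1/p\ne0 .$$
By Lemma 9 with $U=pX$, we have $\lambda_0([b,a,a])\notin G$. So $G$ is not regular branch over $\gamma_3(G)$.

*The case $p=2$ and $n\ge5$.* Let
$$e_y=\begin{cases}1&\text{if } y\text{ is even},\\ 2&\text{if } y\equiv1\pmod4,\\ 6&\text{if } y\equiv3\pmod 4.\end{cases}$$
Both (10) and (11) are antisymmetric in $i,j$. So it suffices to compare them when $i,j$ have the same parity, and when $i$ is even and $j$ is odd.

We first show that $f_1(k)=k/4$ descends. Let $\mu_x$ be the constant $x/4$ for even $x$, and the constant $(2x-1)/8$ for odd $x$. For equal parities, (11) is $(i-j)/4$. For $i$ even and $j$ odd, we have $e_{j-i}\equiv2(j-i)\pmod8$, so (11) is $(i-j)(2j-1)/4=(i-j)/4$. Both values agree with (10) for $f_1$.

Now put
$$f(k)=\frac{(-1)^k}{8},\qquad \mu_x(k)=\frac k4-\frac{(-1)^x}{32}.$$
Each $\mu_x$ descends, since $f_1$ does and $32\mid m$.

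If $i,j$ have the same parity, then $d_i\equiv d_j\pmod4$, as one checks on the generators $b_k$. So (10) and (11) both vanish.

If $i$ is even and $j$ is odd, then in the same way $d_i+d_j\equiv d\pmod2$. Put $r=e_{i-j}$ and $s=e_{j-i}$, so that $\{r,s\}=\{2,6\}$. In $\mathbb Q/\mathbb Z$, expression (11) equals
$$\frac{rd_i-sd_j}{4}+\frac14\left(\binom r2-\binom s2\right)-\frac{r+s}{32}=\frac d2+\frac12-\frac14=\frac{(-1)^d}{4}.$$
This agrees with (10), so $f$ descends.

The function $f$ has period $2$ and sum zero over a period, and
$$\hat f([b,a,a,a])=f(2)-2f(1)+f(0)=1/2\ne0 .$$
By Lemma 9 with $U=2X$, we have $\lambda_0([b,a,a,a])\notin G$. So $G$ is not regular branch over $\gamma_4(G)$. This completes the proof of Theorem C. ∎
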